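# ON THE SURROGATE LOSSES THAT ARE CONSISTENT FOR A GIVEN CLASS OF QUANTIZERS

Claude

*Autonomous unpublished manuscript*

Suppose that a discriminant function and a quantizer are estimated together by minimizing a surrogate loss. Nguyen, Wainwright and Jordan, and later Duchi, Khosravi and Ruan, characterized the surrogates that are Bayes consistent for all quantizer classes simultaneously. We solve the problem for each class separately. For any number of labels, any target loss and any class of deterministic quantizers, a calibrated surrogate is consistent if and only if either the target entropy is a multiple of the surrogate entropy, up to a linear term, or quantization costs the surrogate nothing under any distribution. The second alternative is decided by comparing two numbers, one attached to the loss and one to the class. The result covers the usual randomized classes and needs no smoothness, compactness or attainment assumption. We show that it cannot be extended to all classes of noisy channels, and we give the corresponding criterion for smooth binary losses and finitely many channels.

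**1. Introduction.** In classification, a label $Y$ is to be predicted from a covariate $X$. The loss of interest is usually hard to minimize, and one minimizes a surrogate in its place. When every measurable discriminant is allowed, a pointwise calibration condition determines whether this substitution is harmless [2]. In many applications, however, the discriminant sees only a reduction $Z$ of $X$, produced by a quantizer that must itself be chosen from a class $\mathcal Q$. The class is dictated by the application. It may consist of coordinate selections, of linear projections, or of the separable maps used in decentralized detection [11].

Building on Blackwell's comparison of experiments [3], Nguyen, Wainwright and Jordan [8] showed that calibration is not enough in this setting. They associated an $f$-divergence with each binary margin loss and proved that two losses always rank quantizers alike exactly when $f_1(u)=cf_2(u)+au+b$ with $c>0$. They concluded that the losses suitable for joint estimation are those that, like the hinge loss, induce the variational distance. Duchi, Khosravi and Ruan [4], Corollary 1, extended this to several labels and general targets: a calibrated surrogate is consistent for every distribution *and every class* $\mathcal Q$ if and only if the two generalized entropies are affinely related.

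The quantifier over $\mathcal Q$ limits the necessity half of these theorems. They say that the logistic loss fails for some class, which may be tailored to the loss. They do not say whether it fails for the class that one actually uses. The answer does depend on the class, and we shall see convex losses that are not equivalent to the 0–1 loss and yet are consistent for a standard class of quantizers. In this paper we determine that dependence.

Some other work is related. The theory of $\mathcal H$-consistency [1, 6] studies surrogates over restricted families of discriminants, such as linear ones; here, as in [4, 8], only the quantizer is restricted. Sevetlidis [10] studies, for a fixed distribution, the representations that preserve the Bayes risk of a loss. Our notion of a lossless class is a distribution-free, approximate version of that property. Piecewise linear entropies, which give our exceptional cases, are central to the theory of polyhedral surrogates [5].

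1.1. *Our contributions.* Let $X$ take values in a measurable space $\mathcal X$ and $Y$ in $[k]=\{1,\dots,k\}$, with joint law $\mathbb P$. A *quantizer* is a Markov kernel $Q$ from $\mathcal X$ to some measurable space, and $Z$ denotes its output. A *loss* is a measurable map $\phi$ from a space of actions to $\mathbb R_+^k$, and the risk of a discriminant $\gamma$ is $R_\phi(\gamma,Q)=\mathbb E\,\phi_Y(\gamma(Z))$.

An *entropy* is a continuous, concave, positively homogeneous function on $\mathbb R_+^k$. Each loss has the entropy
$$H(p)=\inf_\alpha\,\langle\phi(\alpha),p\rangle ,$$
whose continuity follows from [9], Theorem 10.2. Let $\eta_Z$ be the vector of posterior probabilities given $Z$. Optimizing over a countable dense subset of the range of $\phi$ gives
$$\inf_\gamma R_\phi(\gamma,Q)=\mathbb E H(\eta_Z)=:R_H(Q).$$
For a nonempty class $\mathcal Q$ we write $R_\phi^*=R_H^*=\inf_{Q\in\mathcal Q}R_H(Q)$. When $k=2$, the $f$-divergence of [8] is given by $f(u)=-H(u,1)$.

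Let $N(H)\in\{1,2,\dots,\infty\}$ be the least number of linear functions whose minimum is $H$. It equals $2$ for the binary 0–1 and hinge losses, and is infinite for the logistic, exponential and least squares losses. In Section 2 we attach to each class an index $\kappa(\mathcal Q)$. Roughly, it is the largest $n$ such that the class can convey any $n$-valued function of $X$.

Theorem 1 states that two entropies $G$ and $H$ can always be minimized together over $\mathcal Q$ if and only if they are linearly dependent modulo linear functions or $N(G+H)\le\kappa(\mathcal Q)$. Theorem 2 deduces that a calibrated surrogate with entropy $H$ is consistent over $\mathcal Q$ for a target with entropy $G$ if and only if
$$G-cH\ \text{is linear for some }c\ge0,\qquad\text{or}\qquad N(H)\le\kappa(\mathcal Q).$$
Both theorems hold for all deterministic classes and for the usual randomized ones. Corollary 1 shows that in decentralized detection the first alternative remains necessary even for conditionally independent sensors. Section 4 treats classes with unavoidable noise, and Section 5 contains the proofs.

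**2. Entropies that share an optimal quantizer.** Say that $Q$ *transmits* a set $A\subseteq\mathcal X$ if $Q(B|\cdot)=\mathbb I_A$ for some measurable set $B$ of outputs. Let $\mathcal A$ be the $\sigma$-field generated by the sets transmitted by members of $\mathcal Q$.

DEFINITION 1. The class $\mathcal Q$ is *regular* if $Q(B|\cdot)$ is $\mathcal A$-measurable for every $Q\in\mathcal Q$ and every measurable $B$.

Every class of deterministic quantizers is regular. So is every class whose deterministic members generate the $\sigma$-field of $\mathcal X$. For a regular class, $Y$ and $Z$ are conditionally independent given $\mathcal A$. Writing $\eta_{\mathcal A}$ for the posterior given $\mathcal A$, Jensen's inequality then yields
$$R_H(Q)\ge\mathbb EH(\eta_{\mathcal A}).\tag{1}$$
We call $\mathcal Q$ *lossless* for $H$ if $R_H^*=\mathbb EH(\eta_{\mathcal A})$ for every $\mathbb P$.

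DEFINITION 2. Given a probability measure $\lambda$ on $\mathcal X$, a measurable map $g:\mathcal X\to[n]$ is *$\lambda$-recoverable* if, for $X\sim\lambda$,
$$\inf_{Q\in\mathcal Q}\ \inf_\gamma\ \Pr\{\gamma(Z)\ne g(X)\}=0 .$$
The index $\kappa(\mathcal Q)\in\{1,2,\dots,\infty\}$ is the supremum of those $n$ for which every $\mathcal A$-measurable $g:\mathcal X\to[n]$ is $\lambda$-recoverable for every $\lambda$.

PROPOSITION 1. *A regular class $\mathcal Q$ is lossless for $H$ if and only if $N(H)\le\kappa(\mathcal Q)$.*

DEFINITION 3. Entropies $G$ and $H$ are *compatible* on $\mathcal Q$ if for every $\mathbb P$ there is a sequence $Q_j\in\mathcal Q$ with $R_G(Q_j)\to R_G^*$ and $R_H(Q_j)\to R_H^*$. They are *dependent* if $aG+bH$ is linear for some $(a,b)\neq(0,0)$, and *independent* otherwise.

Compatibility asks much less than the universal equivalence of [8]. It involves one class only, concerns only the optimum, and allows ties to be broken favorably. By concavity, dependence means that one entropy is linear or that $G-cH$ is linear for some $c>0$.

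THEOREM 1. *Two entropies $G$ and $H$ are compatible on a regular class $\mathcal Q$ if and only if they are dependent or $N(G+H)\le\kappa(\mathcal Q)$.*

REMARKS. (a) Any single class with $\kappa(\mathcal Q)=1$ therefore forces the affine relation of [4, 8]. One such class consists of the two partitions $\{1\},\{2,3\}$ and $\{1,2\},\{3\}$ of a three-point space.

(b) The proof of necessity does not use regularity. It invokes compatibility only for distributions whose posterior takes finitely many values, all strictly positive.

2.1. *Examples.* The following classes are all regular.

2.1.1. *A bound on the number of levels.* The class of all quantizers on $\mathbb R^d$ with $m\ge2$ levels, deterministic or randomized, has $\kappa=m$. It contains every Borel map into $[m]$, and it cannot recover $m+1$ equally likely values.

2.1.2. *Decentralized detection.* Let $X=(X^1,\dots,X^d)\in\mathbb R^d$ with $d\ge2$. Sensor $s$ applies to $X^s$ any quantizer with $m_s$ levels, $2\le m_s<\infty$, and the sensors randomize independently. Then $\kappa=1$. To see this, let $X^1,X^2$ be independent and uniform on $[m_1+1]$, and let the other coordinates be constant. If the event $\{X^1=X^2\}$ were recoverable, then by compactness some quantizer would recover it without error. This is impossible, because two values of $X^1$ share an output.

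2.1.3. *Feature selection and classes of finite complexity.* Selecting $s$ of $d$ coordinates, $1\le s<d$, gives $\kappa=1$, since parity on $\{0,1\}^d$ is not recoverable. The same value arises for any deterministic class whose transmitted sets separate infinitely many points and have finite Vapnik–Chervonenkis dimension. Indeed, $\kappa\ge2$ would force every finite set of these points to be shattered.

2.1.4. *Linear dimension reduction.* The linear maps $\mathbb R^d\to\mathbb R^s$, $1\le s<d$, have $\kappa=1$. Under the standard Gaussian law, all maps of rank $s$ have the same positive error in recovering the unit ball, and maps of lower rank do no better. On the other hand, any countable set is mapped injectively by some linear map. Incompatibility on this class therefore cannot be detected by discrete distributions.

**3. Bayes consistency over a given class.** Let $\phi$ be a surrogate loss with entropy $H$, and $\ell$ a target loss with entropy $G$. We take both to be defined on the same actions, absorbing into $\ell$ any link such as the sign. We say that $\phi$ is *calibrated* for $\ell$ if for each $\varepsilon>0$ there is $K_\varepsilon\in(0,\infty)$ such that
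$$\langle\ell(\alpha),p\rangle-G(p)\le\varepsilon+K_\varepsilon\{\langle\phi(\alpha),p\rangle-H(p)\}\tag{2}$$
for all actions $\alpha$ and probability vectors $p$. For bounded $\ell$ this is the usual uniform calibration. For a margin loss and the 0–1 target it is classification calibration ([2], Theorem 1).

We say that $\phi$ is *consistent over* $\mathcal Q$ if, for every $\mathbb P$ and every sequence $(\gamma_j,Q_j)$ with $Q_j\in\mathcal Q$, the convergence $R_\phi(\gamma_j,Q_j)\to R_\phi^*$ implies $R_\ell(\gamma_j,Q_j)\to R_\ell^*$.

THEOREM 2. *Let $\mathcal Q$ be regular and let $\phi$ be calibrated for $\ell$. Then $\phi$ is consistent over $\mathcal Q$ if and only if at least one of the following holds:*

(i) *$G-cH$ is linear for some $c\ge0$;*

(ii) *$N(H)\le\kappa(\mathcal Q)$, that is, $\mathcal Q$ is lossless for $H$.*

*More precisely, if* (i) *or* (ii) *holds, then for all $\mathbb P$, $\gamma$, $Q\in\mathcal Q$ and $\varepsilon>0$,*
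$$R_\ell(\gamma,Q)-R_\ell^*\le\varepsilon+\max(K_\varepsilon,c)\{R_\phi(\gamma,Q)-R_\phi^*\},\tag{3}$$
*where $c=0$ in case* (ii). *If neither holds, there are $\mathbb P$ and $\varepsilon_0>0$ such that, for all $\gamma$ and $Q\in\mathcal Q$,*
$$\{R_\ell(\gamma,Q)-R_\ell^*\}+\{R_\phi(\gamma,Q)-R_\phi^*\}\ge\varepsilon_0.\tag{4}$$

REMARKS. (a) The theorem applies to any procedure whose excess $\phi$-risk tends to zero in probability, such as empirical risk minimization under the approximation and estimation conditions of [8]. Under (3) the procedure is Bayes consistent. Under (4) it is not, and no choice of link or tie-breaking rule repairs it.

(b) For the 0–1 target, the logistic, exponential and least squares losses are consistent over a regular class exactly when $\kappa(\mathcal Q)=\infty$. In that case every calibrated loss is consistent. For the classes of Sections 2.1.2–2.1.4 and nonlinear $H$, condition (i) is necessary and sufficient.

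(c) Condition (i) is not necessary in general. The convex, decreasing, classification-calibrated margin loss $(1-\alpha)_++(2-\alpha)_+$ has entropy
$$H(\mu,\pi)=\min\{7\pi,\ \mu+5\pi,\ 5\mu+\pi,\ 7\mu\},$$
so $N(H)=4$ and the loss does not induce the variational distance. It is consistent for the 0–1 loss over the class of all $m$-level quantizers, $m\ge2$, precisely when $m\ge4$.

In decentralized detection it is customary to assume that the sensors are independent given the label [11]. This assumption does not enlarge the set of consistent losses.

COROLLARY 1. *For the class of Section 2.1.2 and any independent $G$ and $H$, inequality (4) holds for some $\varepsilon_0>0$ and some $\mathbb P$ under which $X^1,\dots,X^d$ are conditionally independent given $Y$.*

**4. Classes with unavoidable noise.** We now ask whether regularity can be dropped. In this section the labels are $\pm1$, the target is the 0–1 loss, and $h(r)=H(\frac{1+r}2,\frac{1-r}2)$ for $|r|\le1$. For the standard smooth losses and finitely many channels, consistency again occurs only when the choice of loss is immaterial.

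THEOREM 3. *Let $\mathcal Q$ be any finite class. Let $\phi$ be calibrated, with $h$ twice continuously differentiable near $0$ and $h''(0)<0$. Then $\phi$ is consistent over $\mathcal Q$ if and only if, for each $\mathbb P$, some member of $\mathcal Q$ minimizes $R_W$ for all entropies $W$ simultaneously.*

Without the smoothness assumption the picture changes.

PROPOSITION 2. *There is a class of two quantizers on a two-point space over which the convex margin loss $1-\alpha+\frac4{27}|\alpha|^3$ is consistent and the least squares loss is not.*

Both losses have $N(H)=\infty$, and both violate (i). Thus Theorem 2 does not extend to all classes of Markov kernels, however $\kappa$ is defined. We do not have a criterion covering all nonregular classes.

**5. Proofs.** The main task is the necessity half of Theorem 1. We first show that a quantizer that is optimal for both $G$ and $H$ also performs well for every concave function in their linear span, including those with a negative coefficient. We then apply this to the two extreme concave functions of the span, to build new recoverable maps from old ones.

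5.1. *Preliminaries and proof of Proposition 1.* Let $C\subseteq\mathbb R_+^k$ be a closed convex cone with nonempty interior. Let $W$ be continuous, concave and positively homogeneous on $C$, and hence superadditive. Let $D$ be a dense subset of the interior of $C$ on which $W$ is differentiable. For $p,q\in C$ and $u\in D$, put
$$J_W(p,q)=W(p+q)-W(p)-W(q),\qquad B_W(p,u)=\langle\nabla W(u),p\rangle-W(p).$$
Both are nonnegative, and $B_W(\cdot,u)$ is sublinear and vanishes at $u$.

LEMMA 1. (a) *$J_W(p,q)\le B_W(p,u)+B_W(q,u)$.*

(b) *$J_W(p,tu)\to B_W(p,u)$ as $t\to\infty$, and $J_W(p,u)=0$ if and only if $B_W(p,u)=0$. For $p\in D$, this happens if and only if $\nabla W(p)=\nabla W(u)$.*

(c) *$W=\inf_{u\in D}\langle\nabla W(u),\cdot\rangle$ on the interior of $C$, and on all of $C$ if the gradients are bounded. In particular, $N(H)=|\nabla H(D)|$ for an entropy $H$ and $C=\mathbb R_+^k$, with infinite cardinalities read as $\infty$.*

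PROOF. Part (a) restates $B_W(p+q,u)\ge0$. The limit in (b) is the directional derivative of $W$ at $u$ along $p$, minus $W(p)$. The function $t\mapsto J_W(p,tu)$ is concave and nonnegative on $[0,\infty)$ and vanishes at $0$. It is therefore nondecreasing, and identically zero if it vanishes at $1$. If $p\in D$, a linear majorant touches $W$ at $p$ exactly when it is the gradient there. For (c), let $u\to p$ and use the local boundedness of gradients. If the gradients are bounded, both sides are continuous on $C$. Finally, every gradient of a finite minimum of linear functions is one of those functions. □

We next pass to Blackwell's standard measures [3]. Fix $\lambda$ and a measurable partition $A_1,\dots,A_n$ of $\mathcal X$, discarding null cells. For $Q\in\mathcal Q$, let $\Lambda_i$ be the law of $Z$ given $X\in A_i$, let $\Lambda=\sum_i\Lambda_i$, and let $\sigma_Q$ be the image of $\Lambda$ under $\theta=(d\Lambda_i/d\Lambda)_{i\le n}$. This is a measure on the probability simplex with $\int\theta_i\,d\sigma_Q=1$ for each $i$. The weak closure $\mathcal S$ of $\{\sigma_Q:Q\in\mathcal Q\}$ is compact and metrizable.

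For $\sigma\in\mathcal S$ and $\mathbf p=(p_1,\dots,p_n)\in C^n$, define
$$r_W(\sigma,\mathbf p)=\int W\Big(\sum_i\theta_ip_i\Big)d\sigma,\qquad o_{il}(\sigma)=\int\min(\theta_i,\theta_l)\,d\sigma .$$
Both are continuous in $\sigma$. We call $o_{il}$ the *overlap* of cells $i$ and $l$, and record three facts.

First, consider the law $\mathbb P_{\mathbf p}(dx,y)\propto\sum_ip_{iy}\,\lambda(dx|A_i)$. Under it, $R_H(Q)$ equals $r_H(\sigma_Q,\mathbf p)$ divided by the normalizing constant. Hence, if $G$ and $H$ are compatible, $r_G(\cdot,\mathbf p)$ and $r_H(\cdot,\mathbf p)$ have a *common minimizer* in $\mathcal S$ for every $\mathbf p$.

Second, call a partition $\Pi$ of $[n]$ recoverable if the map sending $x\in A_i$ to the block containing $i$ is $\lambda$-recoverable. The least error probability for that map under $Q$ is
$$\int\Big\{\sum_i\lambda(A_i)\theta_i-\max_{I\in\Pi}\sum_{i\in I}\lambda(A_i)\theta_i\Big\}d\sigma_Q .$$
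The integrand is continuous, and vanishes exactly when $\theta$ is supported in one block. So $\Pi$ is recoverable if and only if some $\sigma\in\mathcal S$ has $o_{il}(\sigma)=0$ for all $i,l$ in different blocks. By compactness, it suffices that these overlaps tend to zero along a sequence in $\mathcal S$.

Third, for $i\ne l$,
$$r_W(\sigma,\mathbf p)-\sum_sW(p_s)\ \ge\ o_{il}(\sigma)J_W(p_i,p_l)\ \ge\ 0.\tag{5}$$
To see this, split off $\min(\theta_i,\theta_l)(p_i+p_l)$ from $\sum_s\theta_sp_s$, apply superadditivity, and integrate.

PROOF OF PROPOSITION 1. Suppose that $N(H)\le\kappa(\mathcal Q)$, and let $\varepsilon>0$. There are finitely many linear majorants $a_1,\dots,a_n$ of $H$, with $n\le N(H)$, whose minimum is at most $H+\varepsilon$ on the simplex. (If $N(H)=\infty$, use compactness.) Let $g(x)$ be the first index minimizing $\langle a_i,\eta_{\mathcal A}(x)\rangle$. For any $[n]$-valued $\gamma$ we have $R_H(Q)\le\mathbb E\,a_{\gamma(Z),Y}$. Since $g$ is recoverable,
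$$R_H^*\le\mathbb E\,a_{g(X),Y}\le\mathbb EH(\eta_{\mathcal A})+\varepsilon .$$
Together with (1), this shows that $\mathcal Q$ is lossless.

Conversely, let $\mathcal Q$ be lossless. Take any $\lambda$ and any $\mathcal A$-measurable partition into $n\le N(H)$ cells. By Lemma 1 there are $p_1,\dots,p_n$ with $J_H(p_i,p_l)>0$ for all $i\ne l$. Losslessness at $\mathbb P_{\mathbf p}$ gives a $\sigma\in\mathcal S$ for which the left side of (5) vanishes with $W=H$. All its overlaps are zero, so the partition is recoverable. □

5.2. *Proof of Theorem 1.* Dependent entropies are clearly compatible. If $N(G+H)\le\kappa(\mathcal Q)$, Proposition 1 gives a sequence along which $R_G+R_H$ tends to the sum of the two lower bounds (1). That sequence is minimizing for both.

For the converse, let $G$ and $H$ be compatible and independent, and fix a finite $n_0$ with $2\le n_0\le N(G+H)$. We must show that $\kappa(\mathcal Q)\ge n_0$.

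Consider the polyhedral cones $C_\tau=\{p\in\mathbb R_+^k:\min_yp_y\ge\tau\sum_yp_y\}$, for $0<\tau<1/k$. The subspaces $\{(a,b):aG+bH\text{ is linear on }C_\tau\}$ decrease as $\tau\downarrow0$ and have trivial intersection, so they are eventually trivial. Fix $C=C_\tau$ with $\tau$ this small, and let $D$ be the set of interior points of $C$ at which both $G$ and $H$ are differentiable. By Lemma 1(c), after decreasing $\tau$ we may assume that $\nabla(G+H)$ takes at least $n_0$ values on $D$. Both entropies are Lipschitz on $C$, since $C$ has a compact base inside the open orthant.

Let $\mathcal W$ be the set of functions $aG+bH$, with $a,b\in\mathbb R$, that are concave on $C$. The next lemma rests on an envelope argument of the kind used for payoff equivalence in mechanism design [7].

LEMMA 2. *Let $\Pi$ be a recoverable partition of $[n]$ whose blocks have at most two elements. Let $\mathbf p\in C^n$, and let $\sigma$ be a common minimizer at $\mathbf p$. Then, for every $W\in\mathcal W$ and $i\neq l$,*
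$$o_{il}(\sigma)\,J_W(p_i,p_l)\le2\sum_{\{s,s'\}\in\Pi}J_W(p_s,p_{s'}),\tag{6}$$
*where the sum is over the two-element blocks.*

PROOF. For each two-element block put $q_s=p_{s'}$ and $q_{s'}=p_s$. For each singleton put $q_s=0$. Let $\sigma_t$ be a common minimizer at $\mathbf p+t\mathbf q$ for $0\le t\le1$, with $\sigma_0=\sigma$. For $F\in\{G,H\}$, the function
$$M_F(t)=\min_{\sigma'\in\mathcal S}r_F(\sigma',\mathbf p+t\mathbf q)$$
is concave and Lipschitz. Write $W=aG+bH$ and $M=aM_G+bM_H$, so that $M(t)=r_W(\sigma_t,\mathbf p+t\mathbf q)$.

Let $t\in(0,1)$ be a point at which $M_G$ and $M_H$ are differentiable. The concave function $t'\mapsto r_F(\sigma_t,\mathbf p+t'\mathbf q)$ majorizes $M_F$ and touches it at $t$. Each of its supergradients at $t$ is thus a supergradient of $M_F$, so it is differentiable there with derivative $M_F'(t)$. Consequently,
$$M'(t)=\frac{d}{dt'}\,r_W(\sigma_t,\mathbf p+t'\mathbf q)\Big|_{t'=t}\ \ge\ \sum_sW(q_s),$$
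where the inequality follows from superadditivity of $W$ and $\int\theta_s\,d\sigma_t=1$. Integration gives $M(0)\le M(1)-\sum_sW(q_s)$.

The vectors $p_s+q_s$ are constant on each block of $\Pi$. An element of $\mathcal S$ with no overlap between blocks therefore attains the lower bound $\sum_sF(p_s+q_s)$ for $r_F(\cdot,\mathbf p+\mathbf q)$, for both $F=G$ and $F=H$. Hence $M(1)=\sum_sW(p_s+q_s)$, and
$$r_W(\sigma,\mathbf p)-\sum_sW(p_s)\le\sum_sJ_W(p_s,q_s).$$
The right side is that of (6), and (5) completes the proof. □

In the coordinates $(a,b)$, the set $\mathcal W$ is a closed convex cone in the plane. It contains the positive quadrant, and by the choice of $C$ it contains no line. It is therefore generated by two linearly independent elements $U$ and $V$. Neither is linear on $C$, and neither $U-\varepsilon V$ nor $V-\varepsilon U$ is concave on $C$ for any $\varepsilon>0$. It follows that
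$$\text{there is no }\varepsilon>0\text{ with }B_U\ge\varepsilon B_V\text{ on }C\times D.\tag{7}$$
Otherwise $U-\varepsilon V$ would agree with $\inf_{u\in D}\langle\nabla(U-\varepsilon V)(u),\cdot\rangle$ on $D$, hence by continuity on $C$, and would be concave.

Put $N_U=|\nabla U(D)|\ge2$ and $N_V=|\nabla V(D)|\ge2$. The following two consequences of (7) are proved in Appendices A and B. Both also hold with $U$ and $V$ exchanged.

LEMMA 3. *For each integer $m$ with $1\le m<N_U$, there are $x_1,\dots,x_m\in C$ and sequences $y_j,z_j\in C$ such that:*

(a) *$J_U(y_j,z_j)\to0$ and $J_V(y_j,z_j)\to\infty$;*

(b) *$J_U(x_i,x_l)$ for $i\ne l$, $J_U(x_i,y_j)$ and $J_U(x_i,z_j)$ are bounded away from zero;*

(c) *$J_V(x_i,y_j)$ and $J_V(x_i,z_j)$ are bounded.*

LEMMA 4. *If $N_U<\infty$, there are $u,u'\in D$ with $\nabla U(u)=\nabla U(u')$ and $\nabla V(u)\ne\nabla V(u')$.*

Now fix $\lambda$. We show by induction on $n\le n_0$ that every $\mathcal A$-measurable map into $[n]$ is $\lambda$-recoverable.

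*Two values.* Call a set recoverable if its indicator is. Let $A$ and $A'$ be recoverable, and consider the cells
$$A_1=A\cap A',\quad A_2=A\setminus A',\quad A_3=A'\setminus A,\quad A_4=(A\cup A')^c .$$
The partitions $\{1,2\},\{3,4\}$ and $\{1,3\},\{2,4\}$ are recoverable. If a cell is null we delete its index, which only removes terms from the bounds below.

Apply Lemma 3 with $m=1$, and let $\sigma_j$ be a common minimizer at $(x_1,x_1,y_j,z_j)$. Since $J_U(x_1,x_1)=0$, Lemma 2 for $U$ and the first partition gives
$$o_{i4}(\sigma_j)\,J_U(x_1,z_j)\le2J_U(y_j,z_j)\to0,\qquad i=1,2.$$
Lemma 2 for $V$ and the second partition gives
$$o_{34}(\sigma_j)\,J_V(y_j,z_j)\le2J_V(x_1,y_j)+2J_V(x_1,z_j)=O(1).$$
All three overlaps with cell 4 thus tend to zero, so $A\cup A'$ is recoverable.

The recoverable sets are also closed under complements and under limits in $\lambda$-measure. They therefore form a $\sigma$-field. It contains every transmitted set, and hence contains $\mathcal A$.

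*From $n-1$ to $n$ values.* Let $3\le n\le n_0$, and take an $\mathcal A$-measurable partition into $n$ cells. We may assume that no cell is null. By the induction hypothesis, merging any two cells gives a recoverable partition. So, by Lemma 2, every common minimizer $\sigma$ at $\mathbf p\in C^n$ satisfies
$$o_{il}(\sigma)\,J_W(p_i,p_l)\le2\min_{s\ne s'}J_W(p_s,p_{s'}),\qquad W\in\{U,V\},\ i\neq l.\tag{8}$$
There are two cases.

- Suppose that $\max(N_U,N_V)\ge n-1$, say $N_U\ge n-1$. Apply Lemma 3 with $m=n-2$, and take common minimizers at $(x_1,\dots,x_m,y_j,z_j)$. For $W=U$ the right side of (8) tends to zero, so every overlap except possibly $o_{n-1,n}$ tends to zero. For $W=V$ the right side is bounded, so $o_{n-1,n}$ tends to zero as well.

- Suppose that $N_U,N_V\le n-2$, which forces $n\ge4$. The pair $(\nabla U,\nabla V)$ determines $\nabla(G+H)$, and so takes at least $n$ values on $D$. By Lemma 4, two of these values have the same first component, and two have the same second component. Choose $p_1,\dots,p_n\in D$ with $n$ distinct values that include these, of which there are at most four. By Lemma 1(b), the right side of (8) is zero for both $U$ and $V$, while each pair $i\ne l$ has $J_U(p_i,p_l)>0$ or $J_V(p_i,p_l)>0$. Hence all overlaps vanish.

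In both cases the partition into $n$ cells is recoverable. This proves Theorem 1. □

5.3. *Proofs of Theorem 2 and Corollary 1.* Under (i) we have $R_G(Q)-R_G^*=c\{R_H(Q)-R_H^*\}$. Applying (2) at $p=\eta_Z$ and taking expectations gives
$$R_\ell(\gamma,Q)-R_G(Q)\le\varepsilon+K_\varepsilon\{R_\phi(\gamma,Q)-R_H(Q)\}.$$
Adding the two relations yields (3).

Under (ii), apply (2) at $p=\eta_{\mathcal A}$. By conditional independence,
$$R_\ell(\gamma,Q)-\mathbb EG(\eta_{\mathcal A})\le\varepsilon+K_\varepsilon\{R_\phi(\gamma,Q)-\mathbb EH(\eta_{\mathcal A})\}.$$
Now (3) follows from (1) for $G$ and Proposition 1 for $H$.

If neither condition holds, then $N(H)>\kappa(\mathcal Q)\ge1$, so $H$ is nonlinear. The failure of (i) then makes $G$ and $H$ independent. Since $J_{G+H}\ge J_H$, Lemma 1 gives $N(G+H)\ge N(H)>\kappa(\mathcal Q)$. By Theorem 1, there is a $\mathbb P$ with
$$\inf_{Q\in\mathcal Q}\{R_G(Q)-R_G^*+R_H(Q)-R_H^*\}>0,\tag{9}$$
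which implies (4). This proves Theorem 2. □

For Corollary 1, we may assume that $m_1\le m_2=:m$. The entropy $H$ is not affine in each coordinate separately on the open orthant, since it would then be a polynomial, homogeneous of degree one, and so linear. Hence there are a label $y_0$ and a positive vector $u$ such that $\psi(t)=H(T_tu)$ is not affine on $(0,\infty)$, where $T_t$ multiplies coordinate $y_0$ by $t$. Let $t_0>0$ lie in the support of the measure $-\psi''$.

Choose distinct positive numbers $\rho_1,\dots,\rho_m$ with average $1$, and define the entropies
$$F^\rho(p)=\frac1m\sum_{z=1}^mF(T_{\rho_z}p),\qquad F\in\{G,H\}.$$
Independence of $G$ and $H$ is witnessed by a nonzero determinant, formed from the values of $G$, $H$ and the $k$ coordinate functions at $k+2$ points. Thus $G^\rho$ and $H^\rho$ are independent when the $\rho_z$ are close enough to $1$. The function $t\mapsto H^\rho(T_tu)$ fails to be locally affine at each of the $m$ points $t_0/\rho_z$, so
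$$N(G^\rho+H^\rho)\ge N(H^\rho)\ge m+1>m_1 .$$
By Theorem 1 and Section 2.1.1, there is a law of $(X^1,Y)$ for which (9) holds for $G^\rho$, $H^\rho$ and the $m_1$-level quantizers.

Let $X^2\in[m]$ be independent of $X^1$ given $Y$, with $\mathbb P(X^2=z|Y=y)$ equal to $\rho_z/m$ if $y=y_0$ and to $1/m$ otherwise. Let the remaining coordinates be constant. If $Q$ has first component $Q^1$, then Jensen's inequality gives $R_F(Q)\ge R_{F^\rho}(Q^1)$, with equality when the second sensor forwards $X^2$ unchanged. Hence (9) holds for $G$, $H$ and the decentralized class. □

5.4. *Proofs of Theorem 3 and Proposition 2.* For a finite class and a calibrated loss, consistency is equivalent to the statement that, for every $\mathbb P$, each minimizer of $R_H$ minimizes $R_G$. Indeed, a minimizing sequence for $R_\phi$ eventually uses only minimizers of $R_H$, and (2) takes care of the discriminant.

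Fix $\mathbb P$, put $\xi(x)=\mathbb E[Y|X=x]$, and let $\nu_Q$ be the law of $\mathbb E[Y|Z]$. These laws live on $[-1,1]$ and have a common mean. The functions $S_Q(s)=\int(1+sr)^{-1}d\nu_Q(r)$ are analytic for $|s|<1$, and $S_Q$ determines $\nu_Q$. So we can fix $s\in(0,1/2)$ at which distinct laws give distinct values. Let $\nu^*$ be the law with the largest value.

For $|t|\le1$ and small $\varepsilon>0$, consider the new distribution
$$\mathbb P'(dx,y)\propto\{1+s\xi(x)+y\,\varepsilon(\xi(x)-t)\}\,\mathbb P(dx).$$
Up to a common positive factor, $R_H(Q)$ under $\mathbb P'$ equals
$$\int(1+sr)\,h\Big(\frac{\varepsilon(r-t)}{1+sr}\Big)d\nu_Q(r)=c_\varepsilon+\frac{\varepsilon^2h''(0)(1+st)^2}{2s^2}\,S_Q(s)+o(\varepsilon^2),$$
where $c_\varepsilon$ does not depend on $Q$. For small $\varepsilon$, its minimizers are the $Q$ with $\nu_Q=\nu^*$. The optimal 0–1 risk under $\mathbb P'$ is a strictly decreasing function of $\int|r-t|\,d\nu_Q$. If $\phi$ is consistent, $\nu^*$ therefore maximizes this integral for every $t$. It is then the largest of the $\nu_Q$ in the convex order, and so minimizes every $R_W$ under $\mathbb P$.

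Conversely, suppose that some $\nu^*$ is largest in the convex order, and let $Q$ minimize $R_H$. The function $e(t)=\int|r-t|\,d(\nu^*-\nu_Q)$ is continuous and nonnegative, and
$$0=\int h\,d(\nu_Q-\nu^*)=\frac12\int_{(-1,1)}e(t)\,(-h'')(dt).$$
Since $h''<0$ near $0$, we get $e(0)=0$. Thus $Q$ minimizes the 0–1 risk, which proves Theorem 3. □

For Proposition 2, both losses are convex with negative derivative at $0$, and hence calibrated [2]. Direct minimization gives $h(r)=1-|r|^{3/2}$ for the first and $h(r)=1-r^2$ for least squares.

Fix a small $\tau>0$. Let $\nu_1$ put mass $1/4$ at each of $1/3\pm\tau$ and mass $1/2$ at $2/3$, and let $\nu_2$ be its reflection about $1/2$. On $\mathcal X=\{0,1\}$, define
$$Q_i(z|1)=2z\,\nu_i(z),\qquad Q_i(z|0)=2(1-z)\,\nu_i(z),\qquad i=1,2.$$
Given $\mathbb P$, let $v(z)$ and $w(z)$ be the difference and the sum of the two coordinates of the vector $z\,\mathbb P(X=1,Y=\cdot)+(1-z)\,\mathbb P(X=0,Y=\cdot)$. Both are affine in $z$. Put $\Delta F(t)=F(t-\tau)-2F(t)+F(t+\tau)$. The optimal risk of $Q_2$ minus that of $Q_1$ is
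$$\tfrac12\{\Delta F(1/3)-\Delta F(2/3)\},\tag{10}$$
where $F=|v|/2$ for the 0–1 loss, $F=|v|^{3/2}w^{-1/2}$ for the first loss, and $F=v^2/w$ for least squares.

The 0–1 risks differ only if $v$ is nonconstant and has a root $z_0$ at distance less than $\tau$ from $1/3$ or $2/3$. By symmetry, suppose that it is near $1/3$, so that $Q_1$ is better. For the first loss, $F$ is a positive multiple of
$$\tilde F(z)=|z-z_0|^{3/2}\,\tilde w(z)^{-1/2},\qquad\tilde w=w/w(1/2).$$
Since $\tilde w$ is affine and nonnegative on $[0,1]$, we have $|\tilde w'|\le2$, and $1/2\le\tilde w\le3/2$ on $[1/4,3/4]$. By strict convexity of $|\cdot|^{3/2}$,
$$\Delta\tilde F(1/3)\ge c_0\tau^{3/2}-O(\tau^{5/2}),\qquad\Delta\tilde F(2/3)=O(\tau^2),$$
with $c_0>0$ and all constants independent of $\mathbb P$. For small $\tau$, (10) is therefore positive, and the first loss is consistent.

Finally, let $X$ be uniform and choose $\mathbb P$ so that $v$ is nonconstant with root $1/3$. Then $w$ is constant and $v^2/w$ is quadratic, so (10) vanishes for least squares. Thus $Q_2$ minimizes the least squares risk but not the 0–1 risk. □

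A. *Proof of Lemma 3.* By (7) and homogeneity, there are $v_j\in C$ and $u_j\in D$ with
$$B_U(v_j,u_j)\le1/j,\qquad B_V(v_j,u_j)=j.$$
Passing to a subsequence, we may assume that $a_j=\nabla U(u_j)$ converges to some $a$, which is a linear majorant of $U$ on $C$. Let $L=\nabla U(D)$, and let $K=\{p\in C:\langle a,p\rangle=U(p)\}$, a closed convex cone.

We claim that there is $w\in K$ such that $\langle b,w\rangle>U(w)$ for at least $m$ elements $b\in L$. If $a\in L$, take $w\in D$ with gradient $a$. Then each of the other $N_U-1\ge m$ elements of $L$ qualifies.

If $a\notin L$, take $w$ in the relative interior of $K$, and let $E$ be the linear span of $K$. Suppose, for a contradiction, that $L_0=\{b\in L:\langle b-a,w\rangle=0\}$ contains all but finitely many elements of $L$. For $b\in L_0$, the functional $b-a$ is nonnegative on $K$ and vanishes at $w$, so it vanishes on $E$. Since $a_j\to a\notin L$, we have $a_j\in L_0$ for large $j$. For these $j$ we have $u_j\notin E$, because otherwise $\langle a,u_j\rangle=\langle a_j,u_j\rangle=U(u_j)$, which would force $a=a_j$.

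Let $r_j\neq0$ be the component of $u_j$ orthogonal to $E$, and let $r$ be a cluster point of $r_j/\|r_j\|$. The cone $C+E$ is polyhedral and hence closed, so $r\in C+E$. Since $w$ is relatively interior to $K$, it follows that $w+tr\in C$ for small $t>0$. For $b\in L_0$,
$$\langle b-a_j,r_j\rangle=\langle b-a_j,u_j\rangle\ge0,$$
so $\langle b-a,r\rangle\ge0$. The finitely many remaining $b\in L$ satisfy $\langle b-a,w\rangle>0$. Hence, for small $t>0$, we have $\langle b-a,w+tr\rangle\ge0$ for all $b\in L$. By Lemma 1(c) this means that $w+tr\in K$, so $r\in E$. But $r$ is a unit vector orthogonal to $E$. This contradiction proves the claim.

Choose $x_1,\dots,x_m\in D$ whose gradients are $m$ distinct elements given by the claim. By Lemma 1(b), $J_U(x_i,x_l)>0$ for $i\ne l$, and $J_U(x_i,w)>0$. By the same lemma we can choose $t_j>0$ with $J_V(v_j,t_ju_j)\ge j-1$. Set
$$y_j=w+v_j,\qquad z_j=w+t_ju_j .$$
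Since $V$ is Lipschitz, $J_V(y_j,z_j)\to\infty$ and (c) holds. Also $B_U(w,u_j)=\langle a_j-a,w\rangle\to0$. By sublinearity, $B_U(y_j,u_j)$ and $B_U(z_j,u_j)$ tend to zero, and Lemma 1(a) completes the proof of (a).

Finally, for $v=v_j$ or $v=t_ju_j$, superadditivity and Lemma 1(a) give
$$J_U(x_i,w+v)\ge J_U(x_i,w)-J_U(w,v)\ge J_U(x_i,w)-B_U(w,u_j)-B_U(v,u_j).$$
The last two terms tend to zero, so (b) holds after discarding finitely many $j$. □

B. *Proof of Lemma 4.* By Lemma 1(c), $C$ is covered by the finitely many polyhedral cones
$$K_b=\{p\in C:U(p)=\langle b,p\rangle\},\qquad b\in\nabla U(D),$$
and each $u\in D$ is interior to $K_{\nabla U(u)}$. Suppose that the lemma fails. Then $\nabla V$ is constant on the points of $D$ interior to any one $K_b$, so $V$ is linear on each $K_b$.

As $u$ ranges over $D$, there are now only finitely many pairs of functions $B_U(\cdot,u)$ and $B_V(\cdot,u)$. Both functions are nonnegative and linear on each $K_b$. The second vanishes on $K_{\nabla U(u)}$, which is the zero set of the first. Comparing them on finite sets of generators of the cones $K_b$ gives one $\varepsilon>0$ with $B_U\ge\varepsilon B_V$ on $C\times D$. This contradicts (7). □
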